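\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Ground states of heavy nuclei]{Ground states of heavy nuclei in the relativistic $\sigma$-$\omega$ mean-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirac--Klein--Gordon system for $A$ nucleons coupled to the $\sigma$ and $\omega$ mesons, with no nonrelativistic approximation and no symmetry assumption. We fix coupling strengths for which infinite nuclear matter is bound, such as those of Serot and Walecka, and we take the mesons sufficiently light, the $\sigma$ being lighter by an explicit factor. We prove that a ground state with $A$ orthonormal wave functions then exists for every large integer $A$. These ground states saturate: up to errors which are small uniformly in $A$, their energy per nucleon and their Fermi level are those of nuclear matter, and their density and meson fields form a plateau.
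\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to prove that the relativistic $\sigma$-$\omega$ model, with one fixed set of parameters, has ground states for all large numbers of nucleons. We also show that these states display the saturation of nuclear matter.

In relativistic mean-field theory \cite{W,SW,Ring}, nucleons are Dirac particles moving in an attractive scalar field $S$ and a repulsive vector field $V$. Both fields are comparable to the nucleon mass, and binding comes from their near cancellation. The model was built to explain why a heavy nucleus has an interior of nearly constant density, with an energy proportional to the number of nucleons. This picture rests on an explicit computation for infinite uniform matter and on numerical solutions for finite nuclei.

The published existence theorems for this model concern one nucleon. Esteban and Rota Nodari \cite{ER1} derived a nonrelativistic limit, constructed its symmetric ground states and observed a plateau numerically. They left the case of several nucleons open. The limiting equation was studied further in \cite{ER2,LeTR,LR}, and Lewin and Rota Nodari \cite{LR} obtained relativistic one-nucleon solutions close to the limit. For one particle and a scalar field alone, see \cite{EGS,CN}. For $A$ nucleons, Rota Nodari \cite{RN} defined ground states by a constrained minimization problem. Under smallness assumptions which include $(g_\sigma^2+g_\omega^2)A<2\pi$, she proved that they exist \emph{provided} that certain strict binding inequalities hold. Such inequalities are also the central difficulty in nonrelativistic nuclear models \cite{GL}. We know of no published proof of them for the relativistic model.

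We use units in which $\hbar$, the speed of light and the nucleon mass equal $1$. The wave functions $\Psi=(\psi_1,\dots,\psi_A)$ map $\R^3$ to $\mathbb C^4\otimes\mathbb C^{q/2}$. Here $q=2$ gives the model of \cite{ER1}, and $q=4$ includes both protons and neutrons. With the usual Dirac matrices, let
\[
H_0=-i\bm\alpha\cdot\nabla+\beta,\qquad H_{S,V}=H_0+\beta S+V .
\]
The equations are
\begin{gather}
H_{S,V}\psi_j=\lambda_j\psi_j,\qquad \langle\psi_i,\psi_j\rangle=\delta_{ij},\label{dirac}\\
(-\Delta+m_\sigma^2)S=-g_\sigma^2\rho_s,\qquad(-\Delta+m_\omega^2)V=g_\omega^2\rho_0,\label{kg}
\end{gather}
where $\rho_s=\sum_j\psi_j^*\beta\psi_j$ and $\rho_0=\sum_j|\psi_j|^2$. For any $\Psi\in(H^{1/2})^A$, let $S_\Psi,V_\Psi\in H^1$ solve \eqref{kg}, and put $H_\Psi=H_{S_\Psi,V_\Psi}$. We set
\[
\|S\|_\sigma^2=g_\sigma^{-2}\int\big(|\nabla S|^2+m_\sigma^2S^2\big),\qquad
\|V\|_\omega^2=g_\omega^{-2}\int\big(|\nabla V|^2+m_\omega^2V^2\big).
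\]
The energy is
\begin{align*}
\cE(\Psi)&=\sum_j\langle\psi_j,H_0\psi_j\rangle-\tfrac12\|S_\Psi\|_\sigma^2+\tfrac12\|V_\Psi\|_\omega^2\\
&=\sum_j\langle\psi_j,H_\Psi\psi_j\rangle+\tfrac12\|S_\Psi\|_\sigma^2-\tfrac12\|V_\Psi\|_\omega^2 .
\end{align*}
Given $0<V_*<M_*<1$, we call an orthonormal family $\Psi\in(H^{1/2})^A$ \emph{admissible} if
\begin{gather}
\mathbf 1_{(-\infty,0)}(H_\Psi)\psi_j=0\quad\text{for all }j,\label{nosea}\\
|S_\Psi|\le1-M_*,\qquad|V_\Psi|\le V_* .\label{box}
\end{gather}
Condition \eqref{nosea} is the no-sea constraint of \cite{ES,RN}. Condition \eqref{box} keeps $0$ in a spectral gap between the nucleon states and the Dirac sea. In \cite{RN} this gap comes from the smallness of $(g_\sigma^2+g_\omega^2)A$, which is not available here. A \emph{ground state} is a minimizer of
\[
I(A)=\inf\{\cE(\Psi):\ \Psi\text{ admissible}\}.
\]

Our hypotheses involve only uniform matter. Let
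\[
C_\sigma=\frac{g_\sigma^2}{m_\sigma^2},\qquad C_\omega=\frac{g_\omega^2}{m_\omega^2},\qquad\tau=\frac{m_\omega^2}{m_\sigma^2}.
\]
A free Fermi gas with mass $M>0$ and Fermi energy $E$ has pressure, density and scalar density
\[
P(E,M)=q\int\Big(E-\sqrt{p^2+M^2}\Big)_+\frac{dp}{(2\pi)^3},\qquad N=\partial_EP,\qquad N_s=-\partial_MP .
\]
The energy per nucleon of uniform matter is \cite{W}
\[
e(E,M)=\frac1N\Big(EN-P+\frac{(1-M)^2}{2C_\sigma}+\frac{C_\omega}2N^2\Big),\qquad0<M\le1,\quad E>M .
\]
\begin{itemize}
\item[(H1)] The function $e$ attains its infimum $e_0$ at a unique point $(E_0,M_0)$, and $e_0<1$.
\end{itemize}
The saturation density and fields are $n_0=N(E_0,M_0)$, $S_0=M_0-1$ and $V_0=C_\omega n_0$. The condition $\partial_Ee=0$ gives $e_0=E_0+V_0$. For $M>0$, let $v(M)$ be the unique solution of
\[
v=C_\omega N(e_0-v,M),
\]
so that $v(M_0)=V_0$. Put $v_*=v(M_*)$, let $N^*,N_s^*$ be the values of $N,N_s$ at $(e_0-v_*,M_*)$, and set
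\[
\theta=\frac{M_*}{e_0-v_*},\qquad b=\frac{N_s^*-\theta N^*}{M_*^3}.
\]
\begin{itemize}
\item[(H2)] $v_*<V_*<M_*<M_0$ and $C_\sigma N_s^*<1-M_*$.
\item[(H3)] $\tau\ge\max\{C_\sigma/C_\omega,\ 1+3C_\sigma b\}$.
\end{itemize}
Hypothesis (H1) says that nuclear matter is bound. Numbers $M_*,V_*$ satisfying (H2) exist as soon as $V_0<M_0$, that is, as soon as the Dirac sea of nuclear matter has negative energy. Hypothesis (H3) says that the repulsion has sufficiently short range. In Section \ref{qual} we evaluate these conditions for the standard values of $C_\sigma$, $C_\omega$ and $\tau$, and find that they hold.

\begin{thm}\label{main}
Fix $q,C_\sigma,C_\omega,\tau,M_*,V_*$ satisfying {\rm(H1)--(H3)}. There are $\eps_0,K>0$ such that the following holds for $0<m_\omega\le\eps_0$ and for every integer $A\ge Km_\omega^{-3}$.

A ground state exists, and every minimizing sequence for $I(A)$ is relatively compact in $H^{1/2}$ up to translations. After a unitary mixing of the $\psi_j$, every ground state solves \eqref{dirac}--\eqref{kg} with $0<\lambda_1\le\dots\le\lambda_A<1$. It satisfies \eqref{box} with strict inequalities, and $e^{(1-e_0)|x|/2}\psi_j\in H^1$.
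\end{thm}

\begin{thm}\label{sat}
Let $\eta>0$. In Theorem \ref{main} one can choose $\eps_0$ and $K$ so that every ground state also has the following properties.
\begin{enumerate}
\item $|I(A)/A-e_0|\le\eta$ and $|\lambda_A-e_0|\le\eta$. All eigenstates of $H_\Psi$ with energy in $(0,e_0-\eta]$ are occupied.
\item $|\rho_0-N(e_0-V,1+S)|+|\rho_s-N_s(e_0-V,1+S)|\le\eta$ on $\R^3$.
\item There is a set $D\subset\R^3$ such that
\[
\int|\rho_0-n_0\mathbf 1_D|+|S-S_0\mathbf 1_D|^2+|V-V_0\mathbf 1_D|^2\le\eta A .
\]
\end{enumerate}
\end{thm}

The threshold $\eps_0$ does not depend on $A$, and the order $m_\omega^{-3}$ cannot be lowered (Proposition \ref{nec}). The solutions are fully relativistic, since the fields and the Fermi momentum are fixed fractions of the nucleon mass. However, $\eps_0$ is not explicit, and we do not claim that it reaches the measured $\omega$ mass.

The proof has three ingredients. First, we remove the constraint \eqref{nosea} by replacing $H$ with a bounded function $f(H)$, and we maximize over $V$. A commutator estimate shows that this maximization is concave, uniformly in $A$. This takes the place of the implicit function argument of \cite{RN} and of S\'er\'e's retraction in Dirac--Fock theory \cite{Se}. Second, a local Weyl law fixes the Fermi level, and a maximum principle for a combination of $S$ and $V$ shows that the bounds \eqref{box} are never reached. Third, the wave functions then decay faster than the $\sigma$ field, so separated fragments attract each other. This last mechanism was used for purely attractive pseudo-relativistic models by Lenzmann and Lewin \cite{LL}, and by Chen, Guo, Nam and Ou Yang \cite{CGNO} for a Yukawa potential whose range depends on the particle number. Exponentially small interactions between orthonormal families also appear in \cite{GLN}.

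Section \ref{aux} contains a necessary condition for existence, the spectral estimates and the auxiliary variational problem. Theorem \ref{main} is proved in Section \ref{exist}. In Section \ref{qual} we prove Theorem \ref{sat} and discuss the values of the parameters.

\section{Restrictions on the parameters and auxiliary results}\label{aux}

We assume (H1)--(H3) and write $\eps=m_\omega\le1$. The numbers $m_\sigma,g_\sigma,g_\omega$ are fixed multiples of $\eps$. Unless otherwise stated, the constants $c,C>0$ do not depend on $\eps$ or $A$. By Sobolev's inequality,
\begin{equation}\label{norms}
\|Z\|_2+\eps^{-1}\|\nabla Z\|_2+\eps^{-1}\|Z\|_6\le C\min(\|Z\|_\sigma,\|Z\|_\omega).
\end{equation}
We write $W=\beta S+V$, $|W|=|S|+|V|$ and $W_0=\beta S_0+V_0$. The Yukawa kernel is $Y_m(x)=e^{-m|x|}/(4\pi|x|)$. The symbol $o(1)$ denotes a quantity bounded by a function of $\eps$ and $A$ alone, which tends to $0$ as $\eps\to0$ and $\eps^3A\to\infty$. We write $o(A)$ for $A\,o(1)$.

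\begin{prop}\label{nec}
If \eqref{dirac}--\eqref{kg} has a solution satisfying \eqref{box} and $|\lambda_j|\le1$ for all $j$, then $A\ge c\,\eps^{-3}$.
\end{prop}

\begin{proof}
Since $|W|\le1$, we have $\|\nabla\psi_j\|_2^2+1=\|(\lambda_j-W)\psi_j\|_2^2\le1+3\int|W||\psi_j|^2$. We use the Lieb--Thirring inequality \cite{LT}, then Young's inequality with $\|Y_m\|_{3/2}=C/m$, and then H\"older's inequality:
\[
c\int\rho_0^{5/3}\le\sum_j\|\nabla\psi_j\|_2^2\le C\eps\|\rho_0\|_{3/2}^2\le C\eps A^{1/3}\int\rho_0^{5/3}.\qedhere
\]
\end{proof}

We next collect the properties of uniform matter that we need.

\begin{lem}\label{matter}
The function $v$ is nonincreasing and $1$-Lipschitz, and it vanishes for $M\ge e_0$. The function
\[
\Omega(M)=\frac{(1-M)^2}{2C_\sigma}-\frac{v(M)^2}{2C_\omega}-P(e_0-v(M),M)
\]
is nonnegative and vanishes exactly at $M_0$ and at $1$. Moreover $b>0$, and
\begin{equation}\label{bM}
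N_s(E,M)-\theta N(E,M)\le bM^3\qquad\text{for all }E\in\R,\ M>0 .
\end{equation}
\end{lem}

\begin{proof}
Clearly $v=0$ and $\Omega=(1-M)^2/(2C_\sigma)$ for $M\ge e_0$. For $M\le e_0$ we have $v=C_\omega qk^3/(6\pi^2)$, where $k\ge0$ solves $v+\sqrt{k^2+M^2}=e_0$. If $M<M'\le e_0$, then $k'\le k$, and
\[
0\le v(M)-v(M')=\sqrt{k'^2+M'^2}-\sqrt{k^2+M^2}\le M'-M .
\]
For $M<e_0$, $\Omega(M)$ is the value of $N\cdot(e-e_0)$ at $(e_0-v(M),M)$. So the claim on $\Omega$ follows from (H1). Finally,
\[
N_s-\theta N=q\int_{\sqrt{p^2+M^2}<E}\Big(\frac M{\sqrt{p^2+M^2}}-\theta\Big)\frac{dp}{(2\pi)^3}
\]
is largest for $E=M/\theta$. Since $\theta<1$, the maximum is a positive multiple of $M^3$. Taking $M=M_*$ shows that this multiple is $b$.
\end{proof}

In particular, (H3) implies $g_\sigma\le g_\omega$ and $m_\sigma<m_\omega$.

\medskip
We turn to the Dirac operator. We call $W$ \emph{allowed} if $S,V$ are measurable and real, with $|S|\le1-M_*$ and $|V|\le V_*$. Let $\cS$ and $\cV$ be the closed convex sets of such $S$ and $V$ in $H^1$. Put $d=M_*-V_*$, and let $H=H_0+W$ with $W$ allowed. The matrices $i\beta\alpha_k$ are Hermitian. Hence, for a bounded Lipschitz weight $\zeta\ge0$ and $\psi\in H^1$, an integration by parts gives
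\begin{equation}\label{gap}
\re\langle\zeta\beta\psi,H\psi\rangle\ge\int\big(d\,\zeta-\tfrac12|\nabla\zeta|\big)|\psi|^2 .
\end{equation}
Taking $\zeta=1$, we see that $H$ has no spectrum in $(-d,d)$. We write $\Pi_a=\mathbf 1_{(0,a]}(H)$. If $(S,V)\in\cS\times\cV$, then $W$ is $H_0$-compact, so $\cN_H(\lambda)=\Tr\Pi_\lambda$ is finite for $\lambda<1$.

\begin{lem}\label{kernel}
Let $W$ be allowed.
\begin{enumerate}
\item A bounded operator $\Gamma=\Pi_1\Gamma\Pi_1$ has a continuous kernel, with $|\Gamma(x,x)|\le C\|\Gamma\|$. If $\Gamma\ge0$, then $\Gamma(x,x)\ge0$.
\item For $g\in C_c((0,1))$ and $\eta>0$ there is $L$, independent of $W$, with the following property. If $w$ is an allowed constant and $\int_{|y-x|<L}|W(y)-w|^2dy\le1/L$, then
\[
|g(H)(x,x)-g(H_0+w)(0,0)|\le\eta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $R=(H-i)^{-1}$, $R_0=(H_0-i)^{-1}$ and $T=1-RW$. Then $R=TR_0$, and
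\[
R^2=TR_0^2-RTR_0WR_0 .
\]
The kernel of $R_0$ is $O(|x|^{-2}e^{-|x|})$, so it lies in $L^{6/5}$. Also, $R_0$ maps $L^{6/5}$ to $L^2$. Therefore $K_x=R^2\delta_x$ is bounded in $L^2$ and continuous in $x$. Part (1) follows from
\[
\Gamma(x,y)=K_x^*(H+i)^2\Gamma(H-i)^2K_y .
\]
If (2) fails, then after translations there are counterexamples at $x=0$ with $w_n\to w$ and $W_n\to w$ locally in measure. Multiplication by $W_n$ converges strongly on $L^2$ and on $L^{6/5}$. Hence the resolvents and the operators $(1+H_n^2)^2g(H_n)$ converge strongly, and $K_0$ converges in $L^2$. So $g(H_n)(0,0)\to g(H_0+w)(0,0)$. The same holds with $w_n$ in place of $W_n$, which is a contradiction.
\end{proof}

For small $\eta>0$ we fix $g_\eta^\pm\in C_c((0,1))$ with
\[
\mathbf 1_{[d,e_0-2\eta]}\le g_\eta^-\le\mathbf 1_{(0,e_0-\eta]},\qquad
\mathbf 1_{[d,e_0+\eta]}\le g_\eta^+\le\mathbf 1_{(0,e_0+2\eta]}.
\]
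For constant $S,V$, both matrices $g_\eta^\pm(H_{S,V})(0,0)$ are within $C\eta$ of $\Theta=\mathbf 1_{(0,e_0]}(H_{S,V})(0,0)$. By Fourier transformation,
\begin{equation}\label{free}
\operatorname{tr}\Theta=N(e_0-V,1+S),\qquad\operatorname{tr}\beta\Theta=N_s(e_0-V,1+S).
\end{equation}
More generally, for $g\in C_c((0,1))$ and constant $S,V$, we put
\[
g^{\rm cl}(W)=\operatorname{tr}g(H_{S,V})(0,0)=q\int g\Big(V+\sqrt{p^2+(1+S)^2}\Big)\frac{dp}{(2\pi)^3}.
\]

\begin{lem}\label{weyl}
Let $g\in C_c((0,1))$ and $\eta>0$. For all $(S,V)\in\cS\times\cV$,
\begin{equation}\label{weyl1}
\Big|\Tr g(H)-\int g^{\rm cl}(W(x))\,dx\Big|\le\eta\|W\|_2^2+C_{g,\eta}\|\nabla W\|_2^2 .
\end{equation}
If moreover $\|W-W_0\mathbf 1_D\|_2^2+\|\nabla W\|_2^2=o(A)$ and $|D|\le CA$, then for each fixed $\lambda\in(0,1)$,
\begin{equation}\label{weyl2}
\Tr g(H)=|D|\,g^{\rm cl}(W_0)+o(A),\qquad\cN_H(\lambda)=|D|\,N(\lambda-V_0,M_0)+o(A).
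\end{equation}
\end{lem}

\begin{proof}
Choose $\delta>0$ with $\operatorname{supp}g\subset(0,1-2\delta]$. Let $\chi$ be a Lipschitz function of $|W|$, equal to $1$ where $|W|\le\delta/2$ and to $0$ where $|W|\ge\delta$. If $H\psi=\lambda\psi$ with $\lambda\in\operatorname{supp}g$, then
\[
2\delta\|\chi\psi\|_2\le\|(H_0-\lambda)\chi\psi\|_2\le\delta\|\chi\psi\|_2+\||\nabla\chi|\psi\|_2 .
\]
We sum the resulting bounds on $\|\chi\psi\|_2^2$ over the eigenfunctions and use Lemma \ref{kernel}(1). This shows that $\{|W|\le\delta/2\}$ contributes at most $C\|\nabla W\|_2^2$ to $\Tr g(H)=\int\operatorname{tr}g(H)(x,x)\,dx$. On this set $g^{\rm cl}(W)=0$.

The complement has measure at most $C\|W\|_2^2$. There we apply Lemma \ref{kernel}(2) with $w=W(x)$. Since $\|W(\cdot+y)-W\|_2\le C|y|\|\nabla W\|_2$, its hypothesis fails only on a set of measure at most $CL^6\|\nabla W\|_2^2$, where both integrands are bounded. This proves \eqref{weyl1}.

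The first formula in \eqref{weyl2} follows because $g^{\rm cl}$ is continuous and vanishes near $0$. The second follows by approximating $\mathbf 1_{[d,\lambda]}$ from above and from below.
\end{proof}

We now differentiate functions of $H$. Let $g\in\R+C_c^\infty(\R)$ be real, and let $Z,Z'\in H^1\cap L^\infty$ take values in the Hermitian matrices. We denote by $\dot g[Z]$ and $\ddot g[Z,Z']$ the first and second derivatives of $W\mapsto g(H_0+W)$ in these directions. We write $\|\cdot\|_\HS$ and $\|\cdot\|_{\rm tr}$ for the Hilbert--Schmidt and trace norms.

\begin{lem}\label{deriv}
Let $W$ be allowed. The following hold, with constants depending only on $g$.
\begin{enumerate}
\item $\|\dot g[Z]\|\le C\|Z\|_6$ and $\|\ddot g[Z,Z']\|\le C\|Z\|_6\|Z'\|_6$.
\item If $g(t)=t$ near $[d,a]$, then $\Pi_a\dot g[Z]\Pi_a=\Pi_aZ\Pi_a$.
\item If $Z$ is scalar, then $\dot g[Z]=g'(H)Z+B_g$ and $\ddot g[Z,Z]=Zg''(H)Z+B'_g$, where
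\[
\|B_g\|_\HS\le C\|\nabla Z\|_2,\qquad\|B_g'\|_{\rm tr}\le C\|\nabla Z\|_2\|Z\|_{H^1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da} gives $g(t)=g(\infty)+\int(t-z)^{-1}d\mu(z)$. Here $\mu$ is a compactly supported complex measure on $\mathbb C$, and every power of $|\operatorname{Im}z|^{-1}$ is $|\mu|$-integrable. With $R=(H-z)^{-1}$,
\[
\dot g[Z]=-\int RZR\,d\mu,\qquad\ddot g[Z,Z']=\int(RZRZ'R+RZ'RZR)\,d\mu .
\]
On the support of $\mu$, the resolvent maps $L^2$ to $H^1\subset L^3$ with norm at most $C|\operatorname{Im}z|^{-1}$. This proves (1).

For (2), take $\chi\in C_c^\infty$ equal to $1$ on $[d,a]$ and supported where $g(t)=t$. Let $u\in\operatorname{Ran}\Pi_a$ and $H_t=H+tZ$. Then $\chi(H_t)(g(H_t)-H_t)u=0$. Differentiating at $t=0$ and using $g(H)u=Hu$, we get $\chi(H)(\dot g[Z]-Z)u=0$.

For (3), we first note that for every $G\in L^2$,
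\begin{equation}\label{hs}
\|RGR\|_\HS\le C|\operatorname{Im}z|^{-2}\|G\|_2,
\end{equation}
because $\int(1+|p|^2)^{-1}(1+|p+k|^2)^{-1}dp$ is bounded in $k$. Let $G=-i\bm\alpha\cdot\nabla Z$. Since $Z$ is scalar, $[H,Z]=G$ as a form on $H^1$. Thus $ZR=RZ+RGR$, and
\begin{align*}
RZR&=R^2Z+R\,(RGR),\\
RZRZR&=ZR^3Z+(ZR^2)(RGR)-(RGR)(RZR).
\end{align*}
Also $ZR^2=RZR+(RGR)R$. So each factor in parentheses is Hilbert--Schmidt by \eqref{hs}. Integration against $\mu$ gives (3).
\end{proof}

We can now define the auxiliary problem. Choose $h\in C^\infty((0,\infty))$ such that $h=0$ on $(0,2]$, $h(t)=e^{-1/(t-2)}$ for $t$ slightly larger than $2$, $0\le h''\le\frac12$, and $h'=1$ for large $t$. Then $\sqrt h$ is smooth. Also $h'^2\le h$, since $(h'^2)'\le h'$. The function $t-h(t)$ is concave, nondecreasing, and eventually equal to a constant $f_\infty>2$. We fix a smooth positive function $f$ with
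\[
f(t)=t-h(t)\quad\text{for }t\ge d/2,\qquad f(t)=f_\infty\quad\text{for }t\le0 .
\]
For allowed $W$, the spectral gap gives $f''(H)\le0$. Moreover $f(H)=H$ on $\operatorname{Ran}\Pi_1$, and $f(H)\ge1$ on its orthogonal complement.

Let $\cP_A$ be the set of all orthogonal projections of rank $A$ on $L^2$. For $\gamma\in\cP_A$, $S\in\cS$ and $V\in\cV$, we set
\begin{gather*}
\cL(\gamma,S,V)=\Tr\gamma f(H_{S,V})+\tfrac12\|S\|_\sigma^2-\tfrac12\|V\|_\omega^2,\\
\cF(\gamma,S)=\sup_{V\in\cV}\cL(\gamma,S,V),\qquad J(A)=\inf_{\cP_A\times\cS}\cF .
\end{gather*}
The derivative of $\cL$ with respect to $V$ is
\[
\ell(Z)=\Tr\gamma\dot f[Z]-\langle V,Z\rangle_\omega .
\]

\begin{lem}\label{concave}
If $\eps$ is small enough, independently of $A$, then for all $V,V'\in\cV$,
\begin{equation}\label{conc}
\cL(\gamma,S,V')\le\cL(\gamma,S,V)+\ell(V'-V)-\tfrac14\|V'-V\|_\omega^2 .
\end{equation}
Hence $\cL(\gamma,S,\cdot)$ has a unique maximizer $V$, at which $\ell(V'-V)\le0$ for all $V'\in\cV$. If $V\in\cV$ is any point at which $\ell(V'-V)\le r\|V'-V\|_\omega$ for all $V'\in\cV$, then
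\begin{equation}\label{resid}
\cF(\gamma,S)\le\cL(\gamma,S,V)+r^2 .
\end{equation}
\end{lem}

\begin{proof}
We use Lemma \ref{deriv}(3), $f''(H)\le0$, $0\le\gamma\le1$ and \eqref{norms}. They give
\[
\Tr\gamma\ddot f[Z,Z]\le\|B_f'\|_{\rm tr}\le C\eps\|Z\|_\omega^2\le\tfrac12\|Z\|_\omega^2 .
\]
Taylor's formula yields \eqref{conc}, and the other claims follow from it.
\end{proof}

\begin{lem}\label{compare}
Let $\eps$ be small enough. Let $\Psi$ be admissible, and let $\gamma$ be the projection onto its span. Then
\[
\cF(\gamma,S_\Psi)\le\cE(\Psi)-c\Tr\gamma h(H_\Psi).
\]
In particular, $J(A)\le I(A)$.
\end{lem}

\begin{proof}
Put $H=H_\Psi$, $V=V_\Psi$ and $X=\Tr\gamma h(H)$. By \eqref{nosea} and \eqref{kg},
\[
\cL(\gamma,S_\Psi,V)=\cE(\Psi)-X,\qquad\ell(Z)=\Tr\gamma(\dot f[Z]-Z).
\]
Let $a=\chi\sqrt h$, where $\chi\in C_c^\infty((0,\infty))$, $0\le\chi\le1$ and $\chi=1$ on $[2,4]$. Then $f_1=f+a^2$ equals $t$ on $[d/2,4]$. The product rule and Lemma \ref{deriv}(3) give
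\[
\ell(Z)=\re\Tr\gamma\big(-h'(H)Z-2a(H)B_a+B_{f_1}\big).
\]
We have $\|h'(H)\gamma\|_\HS^2\le X$ and $\|a(H)\gamma\|_\HS^2\le X$. By Lemma \ref{deriv}(2), $\Pi_3B_{f_1}\Pi_3=0$. Therefore
\[
|\Tr\gamma B_{f_1}|\le2\|(1-\Pi_3)\gamma\|_\HS\|B_{f_1}\|_\HS\le C\sqrt X\|\nabla Z\|_2 .
\]
Next, we test the equation for $V\ge0$ with $Z^2/(V+\delta)$, $\delta>0$. This gives $\int\rho_0Z^2/(V+\delta)\le\|Z\|_\omega^2$, so
\[
\|Z\gamma\|_\HS^2=\int\rho_0Z^2\le V_*\|Z\|_\omega^2 .
\]
Altogether, $|\ell(Z)|\le(\sqrt{V_*}+C\eps)\sqrt X\,\|Z\|_\omega$. Since $V_*<1$, the lemma follows from \eqref{resid}.
\end{proof}

\section{Existence of ground states}\label{exist}

In this section $\eps$ is small and $\eps^3A$ is large. We first compare $J(A)$ with the energy of nuclear matter.

\begin{lem}\label{upper}
We have $J(A)\le e_0A+o(A)$.
\end{lem}

\begin{proof}
Let $D$ be a ball with $n_0|D|=A$. Put $\zeta=(1-\eps\operatorname{dist}(\cdot,D))_+$, $S=S_0\zeta$ and $V=V_0\zeta$. The layer where $0<\zeta<1$ has volume $o(A)$. Hence
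\[
\|W-W_0\mathbf 1_D\|_2^2+\eps^{-2}\|\nabla W\|_2^2=o(A).
\]
Since $N(\cdot,M_0)$ is strictly increasing near $E_0$, \eqref{weyl2} shows that the $A$-th positive eigenvalue of $H=H_{S,V}$ is $e_0+o(1)$. Let $\gamma$ project onto $A$ eigenvectors with the lowest positive eigenvalues. By the spectral gap, $(e_0-f(H))_+=g(H)$ for a fixed $g\in C_c((0,1))$, and $g^{\rm cl}(W)=P(e_0-V,1+S)$. So \eqref{weyl2} gives
\[
\Tr\gamma f(H)=e_0A-\Tr g(H)+o(A)=e_0A-|D|P(E_0,M_0)+o(A).
\]
Thus $\cL(\gamma,S,V)=e_0A+|D|\Omega(M_0)+o(A)=e_0A+o(A)$.

Let $\rho$ be the density of $\gamma$. For each fixed $\eta$ we eventually have $g_\eta^-(H)\le\gamma\le g_\eta^+(H)$. Lemma \ref{kernel} and \eqref{free} then give $\rho=n_0+o(1)$ on $D$, and $\rho\le C$ everywhere. As $\int\rho=n_0|D|$, it follows that $\|\rho-V/C_\omega\|_2^2=o(A)$. By Lemma \ref{deriv}(2),
\[
\ell(Z)=\int(\rho-V/C_\omega)Z-g_\omega^{-2}\int\nabla V\cdot\nabla Z .
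\]
So \eqref{resid} applies with $r^2=o(A)$.
\end{proof}

\begin{lem}\label{lower}
We have $J(A)=e_0A+o(A)$. Suppose that $\cF(\gamma,S)\le J(A)+1$. Let $V$ be the maximizer, and let $D=\{1+S<e_0\}$. Then
\[
\|W-W_0\mathbf 1_D\|_2^2+\|\nabla W\|_2^2=o(A),\qquad n_0|D|=A+o(A).
\]
The $A$-th and $(A+1)$-th positive eigenvalues of $H_{S,V}$ both equal $e_0+o(1)$.
\end{lem}

\begin{proof}
Since $0\le f(H)\le f_\infty$, the inequalities $\cL(\gamma,S,0)\le\cL(\gamma,S,V)\le A$ give $\|S\|_\sigma^2+\|V\|_\omega^2\le CA$. Hence $\|W\|_2^2+|D|\le CA$ and $\|\nabla W\|_2^2\le C\eps^2A$.

Let $\tilde V=v(1+S)$, which belongs to $\cV$. Put $\tilde H=H_{S,\tilde V}$ and $F=f(\tilde H)-e_0=F_+-F_-$. By Lemma \ref{matter} and $g_\sigma\le g_\omega$,
\[
g_\sigma^{-2}|\nabla S|^2\ge g_\omega^{-2}|\nabla\tilde V|^2 .
\]
By \eqref{weyl1}, $\Tr F_-=\int P(e_0-\tilde V,1+S)+o(A)$. Using \eqref{conc} with $V'=\tilde V$, we obtain
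\[
\cF(\gamma,S)-e_0A\ge\tfrac14\|V-\tilde V\|_\omega^2+\Tr\gamma F_++\Tr(1-\gamma)F_-+\int\Omega(1+S)-o(A).
\]
The first four terms on the right are nonnegative. By Lemma \ref{upper}, each of them is $o(A)$, and $J(A)=e_0A+o(A)$.

Outside $D$ we have $\Omega(1+S)=S^2/(2C_\sigma)$. On $[M_*,e_0]$ the function $\Omega$ vanishes only at $M_0$, so $(M-M_0)^2\le\eta+C_\eta\Omega(M)$ there. Hence $\|S-S_0\mathbf 1_D\|_2^2=o(A)$. Since $v$ is Lipschitz, $\|\tilde V-V_0\mathbf 1_D\|_2^2=o(A)$, and the same bound follows for $V$. Thus \eqref{weyl2} holds for both $H_{S,V}$ and $\tilde H$. For each small fixed $\eta>0$,
\[
\cN_{\tilde H}(e_0-\eta)-\eta^{-1}\Tr(1-\gamma)F_-\le A\le\cN_{\tilde H}(e_0+\eta)+\eta^{-1}\Tr\gamma F_+ .
\]
This gives $n_0|D|=A+o(A)$. The last claim now follows from \eqref{weyl2} for $H_{S,V}$.
\end{proof}

We prove Theorem \ref{main} in five steps. The first two show that a minimizing sequence for $J(A)$ approximately solves \eqref{dirac}--\eqref{kg}. The third splits it into finitely many exact solutions, and the fourth shows that there is only one. The fifth returns to $I(A)$.

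Fix $\eps$ and $A$. Let $(\gamma_n,S_n)$ satisfy $\delta_n:=\cF(\gamma_n,S_n)-J(A)\to0$. Let $V_n$ be the maximizer, and put $H_n=H_{S_n,V_n}$. Arrows refer to the limit $n\to\infty$. Statements containing $o(1)$ hold for all sufficiently large $n$.

\medskip\noindent\textit{Step 1. The Fermi level and the densities.}

If $\gamma_n$ is replaced by $\gamma_n+Q\in\cP_A$, then $\ell(Z)$ changes by at most $C\eps\|Q\|_{\rm tr}\|Z\|_\omega$, by Lemma \ref{deriv}(1) and \eqref{norms}. So \eqref{resid} gives
\[
-\delta_n\le\Tr Qf(H_n)+C\eps^2\|Q\|_{\rm tr}^2 .
\]
Let $u_1^n,\dots,u_A^n$ be an orthonormal basis of $\operatorname{Ran}\gamma_n$ which diagonalizes $\gamma_nf(H_n)\gamma_n$, with eigenvalues $\lambda_1^n\le\dots\le\lambda_A^n$. Take a unit vector $u\perp\operatorname{Ran}\gamma_n$, and replace $u_j^n$ by $\cos t\,u_j^n+\sin t\,u$. Then $\|Q\|_{\rm tr}=2|\sin t|$, and
\[
-\delta_n\le\sin2t\,\re\langle u,f(H_n)u_j^n\rangle+\sin^2t\,\big(\langle u,f(H_n)u\rangle-\lambda_j^n+C\eps^2\big).
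\]
Optimizing over small $t$ gives
\begin{equation}\label{approx}
\|(f(H_n)-\lambda_j^n)u_j^n\|_2\le C\sqrt{\delta_n}.
\end{equation}
Let $\mu_n$ be the infimum of $\langle u,f(H_n)u\rangle$ over all such $u$. Taking $t=\pi/2$ gives $\lambda_A^n\le\mu_n+C\eps^2+\delta_n$. By the min-max principle, $\lambda_A^n$ is at least the $A$-th eigenvalue of $f(H_n)$, and $\mu_n$ is at most the $(A+1)$-th. So Lemma \ref{lower} implies
\begin{equation}\label{fermi}
\lambda_A^n=e_0+o(1),\qquad\mu_n=e_0+o(1).
\end{equation}

Let $\psi_j^n=\Pi_1u_j^n$, where $\Pi_1$ refers to $H_n$. Let $\rho_0^n,\rho_s^n$ be the densities of $\Psi_n=(\psi_1^n,\dots,\psi_A^n)$. The $\psi_j^n$ are bounded in $H^1$. By Lemma \ref{kernel}(1), the densities are continuous and bounded by $C$. Since $e_0<1$, \eqref{approx} and \eqref{fermi} give
\begin{equation}\label{ps}
\psi_j^n-u_j^n\to0,\qquad(H_n-\lambda_j^n)\psi_j^n\to0\qquad\text{in }L^2 .
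\end{equation}
By Lemma \ref{deriv}(1) and (2), there are $\delta_n'\to0$ such that, for all matrix-valued $Z$,
\begin{equation}\label{grad}
\Big|\Tr\gamma_n\dot f[Z]-\sum_j\langle\psi_j^n,Z\psi_j^n\rangle\Big|\le\delta_n'\|Z\|_6 .
\end{equation}

Let $\hat V_n$ minimize $\frac12\|V\|_\omega^2-\int\rho_0^nV$ on $\cV$, and let $\hat S_n$ minimize $\frac12\|S\|_\sigma^2+\int\rho_s^nS$ on $\cS$. We claim that
\begin{equation}\label{hat}
V_n-\hat V_n\to0,\qquad S_n-\hat S_n\to0\qquad\text{in }H^1 .
\end{equation}
For $Z=\hat V_n-V_n$ we have $\ell(Z)\le0$ and $\langle\hat V_n,Z\rangle_\omega\le\int\rho_0^nZ$. Adding these inequalities and using \eqref{grad} gives $\|Z\|_\omega\le C\delta_n'$.

For $Z=\hat S_n-S_n$, the minimality of $\hat S_n$ gives $\langle S_n,Z\rangle_\sigma+\int\rho_s^nZ\le-\|Z\|_\sigma^2$. Replace $S_n$ by $S_n+tZ$, with $0<t<1$. By Lemma \ref{deriv}(1), the linear form $\ell$ at $V_n$ changes by at most $C_At\|Z\|_\sigma$ in norm. Thus \eqref{resid}, Taylor's formula and \eqref{grad} give
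\[
-\delta_n\le-t\|Z\|_\sigma^2+Ct\delta_n'\|Z\|_\sigma+C_At^2\|Z\|_\sigma^2 .
\]
A small fixed $t$ completes the proof of \eqref{hat}.

We now use the Lewy--Stampacchia inequality for obstacle problems (see \cite[Chapter 5]{Ro}), in the following form. Let $\varrho\in L^2\cap L^\infty$, and let $U$ minimize $\frac12\|U\|_\omega^2-\int\varrho U$ under a constant bound $|U|\le a$. Then
\begin{equation}\label{ls}
g_\omega^{-2}(-\Delta+m_\omega^2)U=\varrho-\xi,\qquad|\xi|\le|\varrho|\,\mathbf 1_{\{|U|=a\}},\qquad\xi U\ge0 .
\end{equation}
(For constant obstacles, this follows by testing with $\zeta\,(\pm U-a+\delta)_+/\delta$, where $0\le\zeta\in C_c^\infty$, and letting $\delta\to0$.) The same holds with $\sigma$ in place of $\omega$. Since $\|\nabla Y_m\|_1=C/m$, the potential $\hat W_n=\beta\hat S_n+\hat V_n$ tends to $0$ at infinity and satisfies $\|\nabla\hat W_n\|_\infty\le C\eps$.

By \eqref{approx}, the operator $F_n=\gamma_nf(H_n)\gamma_n+(1-\gamma_n)f(H_n)(1-\gamma_n)$ satisfies $\|F_n-f(H_n)\|\to0$. For each fixed $\eta$, \eqref{fermi} eventually gives $g_\eta^-(F_n)\le\gamma_n\le g_\eta^+(F_n)$. Also $g_\eta^\pm(f(H_n))=g_\eta^\pm(H_n)$. Hence, for large $n$,
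\[
g_\eta^-(H_n)-\eta\Pi_1\le\Pi_1\gamma_n\Pi_1\le g_\eta^+(H_n)+\eta\Pi_1 .
\]
By \eqref{hat} and the gradient bound, Lemma \ref{kernel}(2) applies at every $x$ with $w=\hat W_n(x)$. Together with Lemma \ref{kernel}(1) and \eqref{free}, it yields
\begin{equation}\label{lda}
\rho_0^n=N(e_0-\hat V_n,1+\hat S_n)+o(1),\qquad\rho_s^n=N_s(e_0-\hat V_n,1+\hat S_n)+o(1),
\end{equation}
uniformly on $\R^3$.

\medskip\noindent\textit{Step 2. The bounds on the fields are not reached.}

In this step we drop the index $n$, and we write $V=\hat V_n$, $s=-\hat S_n$ and $s_*=1-M_*$. By \eqref{ls},
\[
-\frac{\Delta V}{g_\omega^2}+\frac V{C_\omega}=\rho_0-\xi,\qquad-\frac{\Delta s}{g_\sigma^2}+\frac s{C_\sigma}=\rho_s-\xi',\qquad\xi V\ge0,\quad\xi's\ge0 .
\]
We use the maximum principle in this form: if a continuous function $U$ has a maximum at $x_0$, and $-\Delta U\le G$ near $x_0$ with $G$ continuous, then $G(x_0)\ge0$.

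Since $\rho_0\ge0$, $V$ has no negative minimum. At a positive maximum, \eqref{lda} gives
\[
V\le C_\omega\rho_0\le C_\omega N(e_0-V,M_*)+o(1).
\]
Therefore
\begin{equation}\label{Vbound}
0\le V\le v_*+o(1)<V_*,
\end{equation}
and $\xi=0$. At a negative minimum of $s$ we have $s\ge C_\sigma\rho_s\ge-o(1)$. So $s\ge-o(1)$ everywhere, and $\xi'\ge0$.

To bound $s$ from above, consider
\[
U=\frac{\tau s}{C_\sigma}-\frac{\theta V}{C_\omega}.
\]
The two equations, together with \eqref{lda} and \eqref{bM}, give
\[
-\frac{\Delta U}{m_\omega^2}+U\le\rho_s-\theta\rho_0+\frac{(\tau-1)s}{C_\sigma}\le b(1-s)^3+\frac{(\tau-1)s}{C_\sigma}+o(1).
\]
By (H3), the function $b(1-s)^3+(\tau-1)s/C_\sigma$ is nondecreasing on $[0,s_*]$. The maximum principle therefore yields
\[
U\le N_s^*-\theta N^*+\frac{(\tau-1)s_*}{C_\sigma}+o(1).
\]
By \eqref{Vbound}, $\theta V/C_\omega\le\theta N^*+o(1)$. We conclude that
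\begin{equation}\label{Sbound}
-o(1)\le s\le s_*-\frac{s_*-C_\sigma N_s^*}\tau+o(1).
\end{equation}
By (H2), the right-hand side is smaller than $s_*$. So $\xi'=0$, and
\[
\hat S_n=S_{\Psi_n},\qquad\hat V_n=V_{\Psi_n}.
\]
These fields satisfy \eqref{box} with a margin independent of $n$.

\medskip\noindent\textit{Step 3. Decomposition into fragments.}

Put $\kappa=(1-e_0)/2$. We take $\eps$ so small, and $\eps^3A$ so large, that the previous steps apply, that $2\eps\le\min(\kappa,d)$, and that $\limsup\lambda_A^n<1-\kappa$. This fixes $\eps_0$ and $K$. From now on, constants may depend on $\eps$ and $A$.

Along a subsequence, $\lambda_j^n\to\lambda_j\in[d,1-\kappa)$. By \eqref{ps}, \eqref{hat} and Step 2,
\begin{equation}\label{ps2}
(H_{\Psi_n}-\lambda_j)\psi_j^n\to0\quad\text{in }L^2,\qquad j=1,\dots,A .
\end{equation}
A \emph{fragment} is a nonzero $\Phi\in(H^1)^A$ such that $H_\Phi\phi_j=\lambda_j\phi_j$ for all $j$. We use the standard splitting argument of concentration-compactness.

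For every $\Phi\in(H^1)^A$ we have $\|W_\Phi\|_\infty\le C\|W_\Phi\|_{H^2}\le C\|\Phi\|_4^2$. Since $H_0-\lambda_j$ is invertible,
\[
\|\Phi\|_{H^1}\le C\|\Phi\|_4^2\|\Phi\|_2+C\sum_j\|(H_\Phi-\lambda_j)\phi_j\|_2 .
\]
So every fragment has $H^1$ norm at least some $c>0$. Moreover, a bounded sequence in $H^1$ satisfying \eqref{ps2} either tends to $0$ in $H^1$ or does not tend to $0$ in $L^4$. In the second case, by Lions' lemma \cite[Lemma I.1]{Li}, a translated subsequence has a nonzero weak limit $\Phi$. This limit is a fragment.

After this translation, the remainder $\Xi_n=\Psi_n-\Phi$ tends to $0$ in $L^4_{\rm loc}$. Hence $|\Phi||\Xi_n|$, $W_\Phi\Xi_n$ and $W_{\Xi_n}\Phi$ tend to $0$ in $L^2$, and $W_{\Psi_n}-W_\Phi-W_{\Xi_n}\to0$ uniformly. Thus $\Xi_n$ satisfies \eqref{ps2} again, and its squared $H^1$ norm is asymptotically smaller by at least $c^2$. The process stops after finitely many steps. We obtain fragments $\Phi^1,\dots,\Phi^\nu$ and points $y_n^i$ such that
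\[
\Psi_n-\sum_{i=1}^\nu\Phi^i(\cdot-y_n^i)\to0\ \text{ in }H^1,\qquad|y_n^i-y_n^{k}|\to\infty\quad(i\ne k).
\]
It follows that
\begin{equation}\label{split}
\sum_i\langle\phi_j^i,\phi_{j'}^i\rangle=\delta_{jj'},\qquad
J(A)=\sum_j\lambda_j+\frac12\sum_i\big(\|S_{\Phi^i}\|_\sigma^2-\|V_{\Phi^i}\|_\omega^2\big).
\end{equation}
In particular $\nu\ge1$. The fields of each $\Phi^i$ are locally uniform limits of translates of those of $\Psi_n$. So they satisfy \eqref{Vbound} and \eqref{Sbound}.

\medskip\noindent\textit{Step 4. There is only one fragment.}

Let $\Phi$ be one of the $\Phi^i$. For $\zeta=e^{\min(\kappa|x|,t)}$ we have
\[
(1-\lambda_j)\|\zeta\phi_j\|_2\le\|(H_0-\lambda_j)\zeta\phi_j\|_2\le\kappa\|\zeta\phi_j\|_2+\|W_\Phi\zeta\phi_j\|_2 .
\]
Since $W_\Phi$ vanishes at infinity and $\kappa<1-\lambda_j$, all terms stay bounded as $t\to\infty$. Thus
\begin{equation}\label{decay}
e^{\kappa|x|}\Phi\in H^1,\qquad|S_\Phi|\le Ce^{-m_\sigma|x|},\qquad|V_\Phi|\le Ce^{-m_\omega|x|}.
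\end{equation}
The last two bounds follow from the first one and Hardy's inequality.

Let $\rho_s^i,\rho_0^i$ be the densities of $\Phi^i$. By \eqref{decay}, we may use \eqref{gap} with $\zeta=e^{\pm m_\sigma x_1}$. This gives $\lambda_j\int\zeta\phi_j^*\beta\phi_j\ge(d-m_\sigma/2)\int\zeta|\phi_j|^2$, and therefore
\begin{equation}\label{charge}
q_i^\pm:=\int e^{\pm m_\sigma x_1}\rho_s^i(x)\,dx>0 .
\end{equation}

Suppose that $\nu\ge2$. Let $\mathbf e=(1,0,0)$, let $L$ be large, and put $\delta=e^{-m_\sigma L}$. Translate $\Phi^i$ by $iL\mathbf e$. In the rest of this step, $\phi_j^i,S^i,V^i,W^i$ denote the translated functions and fields. Put
\[
\phi_j=\sum_i\phi_j^i,\qquad S=\sum_iS^i,\qquad V=\sum_iV^i,\qquad H=H_{S,V}.
\]
Thanks to the margin found in Step 2, $(S,V)\in\cS\times\cV$ for large $L$. Since $\kappa\ge2m_\sigma$, \eqref{decay} gives, for $i\ne k$,
\begin{equation}\label{overlap}
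|\phi_j^i||\phi_{j'}^k|=O(\delta^2)\ \text{ in }L^1\cap L^2,\qquad W^k\phi_j^i=O(\delta)\ \text{ in }L^2 .
\end{equation}
By \eqref{split}, the Gram matrix of the $\phi_j$ is $1+O(\delta^2)$. So the projection $\gamma\in\cP_A$ onto their span equals $\sum_j|\phi_j\rangle\langle\phi_j|+O(\delta^2)$ in trace norm. Furthermore,
\begin{equation}\label{quasi}
(H-\lambda_j)\phi_j=\sum_{i\ne k}W^k\phi_j^i=O(\delta)\quad\text{in }L^2 .
\end{equation}

On the spectrum of $H$ we have $|f(t)-t|\le C(t-\lambda_j)^2$. Hence
\[
\Tr\gamma f(H)=\sum_j\lambda_j+\sum_{i\ne k}\sum_j\langle\phi_j^i,W^k\phi_j^i\rangle+O(\delta^2).
\]
By \eqref{kg}, the inner sum equals $-\langle S^i,S^k\rangle_\sigma+\langle V^i,V^k\rangle_\omega$. With \eqref{split}, this gives
\[
\cL(\gamma,S,V)=J(A)-\sum_{i<k}\big(\langle S^i,S^k\rangle_\sigma-\langle V^i,V^k\rangle_\omega\big)+O(\delta^2).
\]
Next, \eqref{quasi} implies $(1-\Pi_1)\phi_j=O(\delta)$ in $H^1$. By Lemma \ref{deriv}(1) and (2), and by \eqref{overlap},
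\[
\ell(Z)=\sum_j\int\Big(|\phi_j|^2-\sum_i|\phi_j^i|^2\Big)Z+O(\delta)\|Z\|_\omega=O(\delta)\|Z\|_\omega .
\]
So \eqref{resid} gives $\cF(\gamma,S)\le\cL(\gamma,S,V)+O(\delta^2)$.

It remains to evaluate the interaction. By \eqref{decay}, $\langle V^i,V^k\rangle_\omega=O(e^{-m_\omega L})$ for $i\ne k$, and $\langle S^i,S^k\rangle_\sigma=O(\delta^2)$ for $k\ge i+2$. For neighbouring fragments,
\begin{align*}
\langle S^i,S^{i+1}\rangle_\sigma&=g_\sigma^2\iint\rho_s^i(x)\rho_s^{i+1}(y)\,Y_{m_\sigma}(L\mathbf e+y-x)\,dx\,dy\\
&\sim\frac{g_\sigma^2}{4\pi}\,q_i^+q_{i+1}^-\,\frac{e^{-m_\sigma L}}L\qquad\text{as }L\to\infty .
\end{align*}
Indeed, dominated convergence applies on $\{|x|+|y|\le L/2\}$. The rest contributes $O(e^{-\kappa L})$, because $e^{2\kappa|x|}\rho_0^i\in L^2$ and $Y_{m_\sigma}\in L^1$. By \eqref{charge} and $m_\sigma<m_\omega$, we get $\cF(\gamma,S)<J(A)$ for large $L$. This is impossible, so $\nu=1$.

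\medskip\noindent\textit{Step 5. End of the proof of Theorem \ref{main}.}

By \eqref{split}, the single fragment $\Phi$ is orthonormal, and $\cE(\Phi)=J(A)$. It solves \eqref{dirac}--\eqref{kg} with $\lambda_j\in(0,1)$, it satisfies \eqref{box} strictly, and it decays as in \eqref{decay}. In particular it is admissible. By Lemma \ref{compare}, $I(A)=J(A)$ and $\Phi$ is a ground state.

Now let $\Psi_n'$ be any minimizing sequence for $I(A)$, and let $\gamma_n$ project onto its span. By Lemma \ref{compare}, $(\gamma_n,S_{\Psi_n'})$ is minimizing for $J(A)$, and $\Tr\gamma_nh(H_{\Psi_n'})\to0$. We apply the previous steps and the compactness of the unitary group. A translated subsequence of $\Psi_n'$ then converges in $L^2$ to a unitary mixing of a fragment as above.

Let $\Pi_3$ refer to $H_{\Psi_n'}$. We have $h(t)\ge ct$ for $t\ge3$. Also $H_{\Psi_n'}^2\ge c^2H_0^2$, so $|H_{\Psi_n'}|\ge c|H_0|$. Hence $(1-\Pi_3)\Psi_n'\to0$ in $H^{1/2}$. Since $\Pi_3\Psi_n'$ is bounded in $H^1$, the convergence holds in $H^{1/2}$. Applied to a constant sequence, this shows that every ground state has the stated properties.\hfill$\square$

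\section{Qualitative properties of ground states and values of the parameters}\label{qual}

\begin{proof}[Proof of Theorem \ref{sat}]
Since $I(A)=J(A)$, Lemma \ref{lower} gives $I(A)=e_0A+o(A)$. Let $\Psi$ be a ground state, and let $\gamma$ project onto its span. As $\Psi$ is a solution, Lemma \ref{deriv}(2) gives $\ell=0$ at $V_\Psi$. So $V_\Psi$ is the maximizer, and Section \ref{exist} applies to the constant sequence $(\gamma,S_\Psi)$, with $W_n=\hat W_n=W_\Psi$. The rest of (1) is \eqref{fermi}, and (2) is \eqref{lda}.

Lemma \ref{lower} provides the set $D$ and the estimates on $S$ and $V$ in (3). Since $N$ is locally Lipschitz, these estimates and \eqref{lda} give $\int_D|\rho_0-n_0|=o(A)$. Finally, $n_0|D|=A+o(A)$ gives $\int_{\R^3\setminus D}\rho_0=o(A)$.
\end{proof}

Part (3) is an integral form of the Saxon--Woods plateau discussed in \cite{ER1}. Part (1) is a finite-nucleus version of the Hugenholtz--Van Hove relation \cite{HV} between the Fermi level and the energy per particle.

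We now discuss the hypotheses. Suppose that (H1) holds and that $V_0<M_0$. We have
\[
\Omega'(M)=N_s(e_0-v(M),M)-\frac{1-M}{C_\sigma}.
\]
Since $\Omega>0=\Omega(M_0)$ to the left of $M_0$, there are points $M_*<M_0$ arbitrarily close to $M_0$ with $\Omega'(M_*)<0$. For those close enough, $v_*<M_*$, and (H2) holds for any $V_*\in(v_*,M_*)$. So the theorems apply to every such pair $(C_\sigma,C_\omega)$, once $\tau$ reaches the explicit bound in (H3).

The hypotheses involve only elementary functions. With $k=\sqrt{E^2-M^2}$,
\[
N=\frac{qk^3}{6\pi^2},\qquad N_s=\frac{qM}{4\pi^2}\Big(kE-M^2\log\frac{k+E}M\Big),\qquad P=\frac{EN-MN_s}4 .
\]
The values below are numerical evaluations, and they are not used in the proofs. The parameters of Serot and Walecka \cite{SW} are
\[
q=4,\qquad C_\sigma=267.1,\qquad C_\omega=195.9,\qquad\tau=(783/550)^2\approx2.03 .
\]
Their saturation curve has a single minimum, with
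\[
e_0\approx0.9832,\qquad M_0\approx0.556,\qquad V_0\approx0.352 .
\]
For $M_*=1/2$ one finds
\[
v_*\approx0.395,\qquad C_\sigma N_s^*\approx0.486,\qquad C_\sigma/C_\omega\approx1.36,\qquad1+3C_\sigma b\approx1.70 .
\]
So (H2) and (H3) hold for every $V_*\in[0.4,0.5)$. With this choice, \eqref{box} asks essentially that neither field exceed half the nucleon mass. On the plateau, $V-S\approx0.80$ while $V+S\approx-0.09$. This is the contrast between the antinucleon and nucleon potentials which is emphasized in \cite{Ring,ER1}.

Two questions are left open. We do not determine the shape of $D$, or the surface term in the energy. We also do not know whether the theorems persist up to the physical meson masses.

\end{document}
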